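\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{microtype}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tv}{\operatorname{tv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal Simultaneous Random Walks Based on Quantum Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines exactly how much quantum entanglement can improve the simultaneous random walk of two robots that do not communicate. Each robot draws its move from a distribution that only it knows, and the two distributions are at total variation distance $\delta$. We prove the following.
\begin{itemize}
\item For every rational $\delta\in(0,1)$ there are instances on which entangled robots move together with probability $1-\delta-o(1)$, which communication cannot improve, while shared randomness achieves only $\frac{1-\delta}{1+\delta}+o(1)$. No larger gap is possible. Entanglement can double the expected length of the walk, and cannot do more.
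\item The supremum of the quantum gain in one-step rendezvous, over all graphs, is a factor of exactly two.
\item A nearly optimal success probability certifies that the move is unpredictable, even to an eavesdropper who built the devices.
\item For $5/6\le\delta<1$, one entangled protocol beats the optimal worst-case classical guarantee on all pairs of distributions. We also bound what any such protocol can achieve.
\end{itemize}
\end{abstract}

\section{Introduction}

This paper measures the benefit of quantum entanglement for robots that should walk randomly and still move together. Ashkenazi and Dolev \cite{AD} proposed that such robots measure entangled qubits and translate the common result into a direction. In their simultaneous random walk all robots use the same step distribution. Shared random bits then produce the same walk, and the benefit of the qubits is secrecy. We let each robot have its own private step distribution, reflecting, for example, the hazards that it senses. Entanglement then improves the walk itself, and we find the exact size of the improvement.

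The classical version of this task is known as correlated sampling. If the distributions are at distance $\delta$, the protocols of Broder \cite{Broder}, Kleinberg and Tardos \cite{KT}, and Holenstein \cite{Hol} agree with probability at least $\frac{1-\delta}{1+\delta}$. Bavarian et al.\ \cite{BGH} proved that this is optimal in the worst case, see also \cite{AS,DMS}. The quantum correlated sampling of \cite{DSV} is a different task, whose output is a shared quantum state.

Quantum gains for mobile agents have so far been shown on particular graphs. Mironowicz \cite{Mir} computed them for rendezvous on small cubic graphs and cycles, and Tucker et al.\ \cite{Tuc} treated graph ensembles and demonstrated a gain with trapped ions. The closest work is that of Wang \cite{Wang}, on robots at distance two in the $d$-dimensional hypercube. There, entanglement attains the non-signalling value whenever a Hadamard matrix of order $d$ exists, while shared randomness attains it only if $d$ is a power of two. Related separations appear in \cite{MOST,SW}. To our knowledge, the largest possible gain was not known for correlated sampling or for rendezvous, nor was it known that entanglement can beat the worst-case bound of \cite{BGH}.

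Our main protocol assigns an orthonormal basis to each input. This idea comes from Kochen--Specker games \cite{CHTW,CLMW} and is also used in \cite{Wang}. The main work is to show that, for random bases with a prescribed overlap, classical robots can do essentially no better than their general guarantee, at every value of the overlap.

\section{Quantum and Classical Background}

We collect the standard notions that are used later.
\begin{itemize}
\item The \emph{total variation distance} is $\tv(P,Q)=1-\sum_z\min(P(z),Q(z))$. Random variables with laws $P$ and $Q$ are equal with probability at most $1-\tv(P,Q)$.
\item The \emph{maximally entangled state} of dimension $n$ is $n^{-1/2}\sum_i|i\rangle|i\rangle$. For $n=2^q$ it consists of $q$ EPR pairs. If its halves are measured in two real orthonormal bases, the pair of vectors $(v,w)$ is obtained with probability $\ip{v}{w}^2/n$. Each result alone is uniform.
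\item Two devices are \emph{non-signalling} if the output law of each one does not depend on the input of the other. Entangled devices have this property.
\item A \emph{random basis} of a Euclidean space is an ordered orthonormal basis drawn from the Haar measure. We write $\sigma$ for the uniform probability measure on the unit sphere of that space. All sets and functions are Borel.
\end{itemize}

\section{Preliminaries}

As in \cite{AD}, robots $r_1$ and $r_2$ walk on a board of tiles by steps up, down, left and right. A \emph{move} is a route of $L$ steps. Robots that make the same move keep their relative position and do not collide. Any finite set $\Omega$ can serve as the set of moves, by taking $4^L\ge|\Omega|$.

A \emph{view} is a distribution on $\Omega$. An \emph{instance} is a finitely supported distribution on pairs of views $(P,Q)$. Robot $r_1$ receives $P$ and must output a move with law $P$, and $r_2$ does the same with $Q$. They do not communicate, and they \emph{succeed} if their moves are equal.

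A \emph{classical} protocol uses unlimited shared randomness, independent of the views. An \emph{entangled} protocol may also use a finite-dimensional shared quantum state. The suprema of their success probabilities are $\omega_c$ and $\omega_q$. Even communicating robots cannot exceed
\[
\omega_*=\E\,[1-\tv(P,Q)].
\]
A protocol is \emph{relaxed} if each move only has to lie in the support of the view. Our classical impossibility results hold for relaxed protocols too.

\section{Simultaneous Random Walks with Private Views}
\label{s:main}

\begin{definition}
{\bf Length of a simultaneous random walk.}
In each round a fresh independent pair of views is drawn from the instance. Given both views and all earlier views and moves, the move of each robot must be distributed according to its current view. The \emph{length} of the walk is the number of rounds before the first failure.
\end{definition}

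{\bf The coordination problem.}
Maximize the success probability of a round, and with it the expected length of the walk.

{\bf The classical solution.}
In the protocol of \cite{KT,Hol}, the robots share independent uniform points $(z_i,t_i)\in\Omega\times[0,1]$. A robot with view $P$ \emph{accepts} $i$ if $t_i<P(z_i)$, and it outputs $z_i$ for the first accepted $i$. The first index accepted by at least one robot is accepted by both with probability $\frac{1-\tv(P,Q)}{1+\tv(P,Q)}$. Since $x/(2-x)$ is convex, every instance satisfies
\begin{equation}
\frac{\omega_*}{2-\omega_*}\le\omega_c\le\omega_q\le\omega_* .
\label{e:chain}
\end{equation}

{\bf The quantum solution.}
Our main result is that the first and last inequalities in \eqref{e:chain} can be tight together. Throughout,
\[
\eps_m=\frac{9\ln^2m}{\sqrt m}.
\]

\begin{theorem}
\label{t:main}
Let $k\ge1$, $m\ge8$, $n=k+m$, $\delta=m/n$ and $0<\eta<1$. There is an instance in which every view is uniform on $n$ moves and every pair of views is at distance exactly $\delta$, with the following properties.
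\begin{itemize}
\item[(a)] With one maximally entangled state of dimension $n$, the robots succeed on every pair with probability at least $(1-\eta)(1-\delta)$.
\item[(b)] Every classical protocol, even a relaxed one, succeeds with probability at most
\[
(1+4\eps_m)\,\frac{1-\delta}{1+\delta}+\eta .
\]
\end{itemize}
\end{theorem}

Put $p=k/n=1-\delta$. We first describe an \emph{ideal instance}, whose moves are the unit vectors of $\R^n$. Draw a random basis $(v_1,\dots,v_n)$, and call $C=(v_1,\dots,v_k)$ the \emph{core}. Given $C$, draw a second, independent random basis $(v'_{k+1},\dots,v'_n)$ of $C^\perp$. The views are the uniform distributions on the unordered sets
\[
S=\{v_1,\dots,v_n\},\quad T=\{v_1,\dots,v_k,v'_{k+1},\dots,v'_n\}.
\]
Neither robot is told which of its vectors form the core. Almost surely $|S\cap T|=k$. If each robot measures in its own basis, they succeed with probability exactly $p$.

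To obtain a finite instance, partition the sphere into finitely many cells of diameter at most $\sqrt\eta$. Orthogonal vectors then lie in different cells. Let $\mathcal E$ be the event that all $n+m$ vectors above lie in different cells. These vectors are almost surely distinct, so $\Pr[\mathcal E]\ge1-\eta$ for a fine enough partition. The moves are now the cells. The instance of Theorem~\ref{t:main} is obtained by conditioning on $\mathcal E$ and rounding each vector of $S$ and $T$ to its cell. The two views share exactly $k$ cells.

\begin{IEEEproof}[Proof of Theorem~\ref{t:main}(a)]
For each view, fix in advance an orthonormal basis that rounds to it. Each robot measures in the basis of its view and outputs the cell of the result, which is uniform on its $n$ cells. In a common cell, the two bases have vectors $v,w$ with $\|v-w\|^2\le\eta$, so $\ip vw^2\ge(1-\eta/2)^2\ge1-\eta$. Each of the $k$ common cells thus contributes at least $(1-\eta)/n$.
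\end{IEEEproof}

For a fixed dyadic $\delta$, both bounds are within $\eps$ of their limits with $O(\log(1/\eps))$ EPR pairs per round. The set of moves, however, is exponentially large in $n$.

\begin{corollary}
\label{c:region}
The closure of the set of pairs $(\omega_q,\omega_c)$, over all instances, is
\[
\{(x,y):\ 0\le x\le1,\ \ x/(2-x)\le y\le x\}.
\]
On every instance with $\omega_*<1$, entanglement increases the best expected length of the walk by a factor of at most $2$. For every rational $\delta\in(0,1)$, this factor is approached by instances whose views are at distance $\delta$.
\end{corollary}

\begin{IEEEproof}
All pairs lie in this region by \eqref{e:chain}. Theorem~\ref{t:main}, with $m\to\infty$ and $\eta\to0$, gives its lower boundary. Mixing instances with disjoint move sets gives convex combinations, and the region is the convex hull of that boundary.

No walk has expected length above $\sum_{t\ge1}\omega_*^t=\omega_*/(1-\omega_*)$. Repeating the classical protocol gives at least half of this, by \eqref{e:chain}. On the instances of Theorem~\ref{t:main}, the entangled walk has expected length $\frac{1-\delta}{\delta}-o(1)$. For a classical walk, condition on all the randomness of the robots and on the earlier views. The current round is then played by a relaxed protocol. So the length is at least $t$ with probability at most $b^t$, where $b$ is the bound in (b), and its expectation is at most $\frac{1-\delta}{2\delta}+o(1)$.
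\end{IEEEproof}

Section~\ref{s:classical} proves Theorem~\ref{t:main}(b). Sections~\ref{s:rendezvous} and~\ref{s:eve} apply the same tools to rendezvous and to eavesdropping. Section~\ref{s:universal} treats protocols that must handle all views.

\section{Limits of Robots Without Entanglement}
\label{s:classical}

{\bf The problem.}
The classical lower bound of \cite{BGH} uses sets whose elements are chosen independently. The vectors of a basis are dependent, and the quantum protocol relies on this dependence. We must show that classical robots cannot use it.

{\bf Random bases and small sets.}
The first lemma says that a random basis misses any given set almost as often as independent points do. Its combination of spherical harmonics and hypercontractivity follows the approach of Klartag and Regev \cite{KR} to sampling by random subspaces.

\begin{lemma}
\label{l:miss}
Let $(w_1,\dots,w_m)$ be a random basis of $\R^m$, $m\ge8$. Let $\varphi$ map the unit sphere to $[0,1]$, and put $\mu=\int\varphi\,d\sigma$. Then
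\[
\E\prod_{i=1}^m\bigl(1-\varphi(w_i)\bigr)\ge e^{-m\mu}-\eps_m .
\]
\end{lemma}

\begin{IEEEproof}
Put $\ell=\ln m\ge2$. We may assume $\mu\le\ell/m$, since otherwise the right side is negative. Let $X_j=\E[\varphi(w_{j+1})\mid w_1,\dots,w_j]$, so $X_0=\mu$. Let $q_j$ be the expectation of the product of the first $j$ factors. That product lies in $[0,1]$, so $q_{j+1}\ge(1-\mu)q_j-\E|X_j-\mu|$. Hence
\begin{equation}
q_m\ge(1-\mu)^m-\sum_{j=1}^{m-1}\E|X_j-\mu|.
\label{e:tele}
\end{equation}

Fix $j\ge1$ and put $r=m-j$. The variable $X_j$ is the mean of $\varphi$ on the sphere of a uniformly random $r$-dimensional subspace. Thus $\E X_j^2=\E\,\varphi(u)\varphi(u')$, where $u,u'$ are independent uniform unit vectors of that subspace. Their joint law is rotation invariant, and $t=\ip u{u'}$ is distributed as a coordinate of a uniform unit vector of $\R^r$.

Write $\varphi=\sum_d\varphi_d$ in spherical harmonics. The Funk--Hecke formula and the Laplace integral for the normalized Gegenbauer polynomials \cite[Ch.~2]{AH} give
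\begin{align*}
\E X_j^2&=\sum_{d\ge0}\lambda_d\|\varphi_d\|_2^2,\\
\lambda_d&=\E\bigl(t+\mathrm{i}z\sqrt{1-t^2}\bigr)^d,
\end{align*}
where $z$ is a coordinate of an independent uniform unit vector of $\R^{m-1}$. By symmetry, $\lambda_d=0$ for odd $d$. Also $\lambda_2\le\E t^2=1/r$. For $d\ge4$, the number being raised to the power $d$ has modulus at most $1$, so
\[
|\lambda_d|\le\E(t^2+z^2)^2\le\frac{3+2+3}{r^2}.
\]
Since $\varphi_0=\mu$ and $\|\varphi\|_2^2\le\mu$, the variance of $X_j$ is at most $\|\varphi_2\|_2^2/r+8\mu/r^2$. Therefore
\begin{equation}
\E|X_j-\mu|\le\frac{\|\varphi_2\|_2}{\sqrt r}+\frac{\sqrt{8\mu}}{r}.
\label{e:var}
\end{equation}

A quadratic polynomial $h$ of a standard Gaussian vector satisfies $\|h\|_\ell\le(\ell-1)\|h\|_2$ \cite[Thm.~5.10]{Janson}. For homogeneous $h$ the same holds on the sphere. Indeed, the Gaussian radius $\varrho$ is independent of the direction, and $\|\varrho^2\|_\ell\ge\|\varrho^2\|_2$. H\"older's inequality now gives
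\[
\|\varphi_2\|_2^2=\ip{\varphi}{\varphi_2}\le\mu^{1-1/\ell}\,\ell\,\|\varphi_2\|_2,
\]
so $\|\varphi_2\|_2\le e\ell^2/m$. Summing \eqref{e:var} over $r$ gives at most
\[
2\sqrt m\,\frac{e\ell^2}{m}+\sqrt{\frac{8\ell}{m}}\,(1+\ell)\le\frac{(2e+3)\ell^2}{\sqrt m}.
\]
Finally, $e^{-m\mu}-(1-\mu)^m\le m\mu^2/2\le\ell^2/(5\sqrt m)$. Substitute these bounds in \eqref{e:tele}, and note that $2e+3+\frac15<9$.
\end{IEEEproof}

{\bf Choosing one vector.}
The next lemma limits how strongly a choice from a random basis can prefer some vectors. Its first step is the easy direction of Border's inequality for auctions \cite{Border}.

\begin{lemma}
\label{l:choice}
Let $F_1,\dots,F_m\ge0$ be functions of a random basis $(w_1,\dots,w_m)$ of $\R^m$, $m\ge8$, with $\sum_iF_i\le1$. Suppose that $M(v)=\E[F_i\mid w_i=v]$ does not depend on $i$, and put $R=m\int M\,d\sigma$. Then
\[
m\int M^2\,d\sigma\le R-\frac{R^2}{2}+2\eps_m .
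\]
\end{lemma}

\begin{IEEEproof}
For every subset $I$ of the sphere, Lemma~\ref{l:miss} gives
\begin{align*}
m\int_IM\,d\sigma&=\E\sum_iF_i\,\mathbf 1_I(w_i)\le\Pr[\exists i:w_i\in I]\\
&\le1-e^{-m\sigma(I)}+\eps_m .
\end{align*}
Let $M^*:[0,\infty)\to[0,1]$ be the nonincreasing rearrangement of $M$ with respect to the measure $m\sigma$. Let $\kappa(x)=e^{-x}$ when $1-e^{-x}\le R$, and $\kappa(x)=0$ otherwise. For every $x\ge0$,
\[
\int_0^xM^*\le\min(R,1-e^{-x})+\eps_m=\int_0^x\kappa+\eps_m .
\]
A nonincreasing function $h$ with values in $[0,1]$ is an average of indicators of initial intervals, so $\int M^*h\le\int\kappa h+\eps_m$. Taking $h=M^*$ and then $h=\kappa$ yields
\[
\int(M^*)^2\le\int\kappa^2+2\eps_m=\frac{1-(1-R)^2}{2}+2\eps_m .
\]
This is the claimed bound.
\end{IEEEproof}

{\bf The classical bound.}
Consider any rule that picks an element of $S$ in the ideal instance, possibly at random. Let $F_i$ be the probability that it picks $v_i$, given $S$. The rule sees only the unordered set, so permuting the basis permutes the $F_i$, and $\E F_i=1/n$. Define
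\begin{equation}
\begin{aligned}
M(v)&=\E[F_{k+1}\mid C,\ v_{k+1}=v],\\
R&=m\int M\,d\sigma,\qquad V=m\int M^2\,d\sigma .
\end{aligned}
\label{e:MRV}
\end{equation}
These quantities depend on $C$, and the integrals are over the sphere of $C^\perp$. Here $R$ is the probability, given $C$, of picking a vector outside the core. In particular $\E R=\delta$.

\begin{IEEEproof}[Proof of Theorem~\ref{t:main}(b)]
We begin with the ideal instance, and fix the shared randomness. For the rule of either robot, put
\[
y=n\,\E\bigl(\E[F_1\mid C]^2\bigr).
\]
Given $C$, the two moves are independent, and they can agree only on a core vector. By Cauchy--Schwarz, the success probability is at most $p$ times the larger of the two values of $y$. We bound $y$ by comparing it with $R$ in two ways.

First, conditioning also on $v_{k+1}$ can only increase the second moment. Exchanging $v_1$ and $v_{k+1}$ then gives
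\[
y\le n\,\E\bigl(\E[F_1\mid C,v_{k+1}]^2\bigr)=n\,\E\bigl(M(v_{k+1})^2\bigr)=\frac{\E V}{\delta}.
\]
Lemma~\ref{l:choice}, applied in $C^\perp$, now shows that
\begin{equation}
\delta y\le\delta-\tfrac12\E(R^2)+2\eps_m .
\label{e:first}
\end{equation}
Second, $1-R=\sum_{i\le k}\E[F_i\mid C]$ is a sum of nonnegative terms. Hence $\E[(1-R)^2]\ge py$, which means
\begin{equation}
\E(R^2)\ge py-1+2\delta .
\label{e:second}
\end{equation}
Together, \eqref{e:first} and \eqref{e:second} give $(2\delta+p)y\le1+4\eps_m$. Since $2\delta+p=1+\delta$, the success probability on the ideal instance is at most $(1+4\eps_m)\frac{1-\delta}{1+\delta}$.

Now take a protocol for the finite instance, and extend it arbitrarily to all sets of $n$ cells. To run it on the ideal instance, a robot rounds its basis, runs the protocol, and outputs its unique vector in the chosen cell. On $\mathcal E$, equal cells give equal vectors. So the success probability drops by at most $\eta$, which proves (b).
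\end{IEEEproof}

\section{Rendezvous on a Graph}
\label{s:rendezvous}

{\bf The one-step rendezvous problem.}
We use the model of \cite{Mir} with one step, no waiting and no meeting on edges. The robots start at independent uniform vertices of a known finite graph without isolated vertices. Each knows its own position and moves to a neighbor. They succeed if they arrive at the same vertex.

{\bf The classical solution.}
An entangled strategy defines a distribution of moves for each robot and each starting vertex. Treat these distributions as views. By \eqref{e:chain}, classical robots achieve at least half of the entangled success probability.

{\bf The quantum solution.}
This factor cannot be improved.

\begin{theorem}
The supremum, over finite graphs, of the ratio between the best entangled and the best classical probability of one-step rendezvous is $2$.
\end{theorem}

\begin{IEEEproof}
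Fix $n\ge8$ and $0<\eta<1$. Partition the sphere of $\R^n$ into $N$ cells of equal measure and diameter at most $\sqrt\eta$, which is possible for large $N$ \cite{Leo}. Let $\nu$ be the law of the set of $n$ cells that a random basis meets. Take one vertex for each cell. For each set $A$ in the support of $\nu$, add $\lceil K\nu(A)\rceil$ vertices adjacent to exactly the cells of $A$. As $K\to\infty$, the starting positions converge in total variation to two independent samples from $\nu$, each with a uniform copy number that acts as private randomness. It suffices to analyze this limit.

Each cell belongs to a sample with probability $n/N$, so two samples share $n^2/N$ cells on average. The protocol of Theorem~\ref{t:main}(a) succeeds with probability at least $(1-\eta)n/N$.

For classical robots, fix the shared randomness. The success probability is $\sum_c\alpha_c\alpha'_c$, where $\alpha_c$ and $\alpha'_c$ are the probabilities that $r_1$ and $r_2$ move to cell $c$. Regard the rule of $r_1$ as a choice from a random basis, and define $M$ as in Lemma~\ref{l:choice} with $m=n$ and $R=1$. Then $\alpha_c=n\int_cM\,d\sigma$, and Cauchy--Schwarz gives
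\[
\sum_c\alpha_c^2\le\frac{n^2}{N}\int M^2\,d\sigma\le\frac nN\Bigl(\frac12+2\eps_n\Bigr).
\]
The same bound holds for $\alpha'$, and hence for $\sum_c\alpha_c\alpha'_c$. The ratio is at least $2(1-\eta)/(1+4\eps_n)$, which tends to $2$.
\end{IEEEproof}

\section{Eavesdropping with Untrusted Devices}
\label{s:eve}

{\bf The prediction problem.}
The eavesdropping test of \cite{AD} assumes that the robots' devices measure in the specified bases. We drop this assumption for a single round. An attacker builds the source and both devices, and keeps a classical record $\xi$ that is independent of the views. Given $\xi$, the devices are non-signalling and output moves in the supports of the views. The attacker then learns both views and guesses the move of $r_1$.

The record may be the result of measuring a system entangled with the devices, provided that the measurement does not depend on the views. Security against non-signalling attackers was studied for chained Bell inequalities in \cite{BKP}. Here the test is the success of the walk itself.

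{\bf The classical solution.}
There is none in this model, since an attacker who records all the randomness of the devices predicts every move.

{\bf The quantum solution.}
Coordination close to $p$ forces the move to be unpredictable.

\begin{theorem}
\label{t:eve}
On the instance of Theorem~\ref{t:main}, suppose that the devices succeed with probability at least $p-\Delta$, where $\Delta\ge0$. Then the attacker guesses correctly with probability at most
\[
\eta+\sqrt{\frac{22(\Delta+\eta)}{p\,\delta}+\frac{9\eps_m}{\delta}}\;.
\]
\end{theorem}

\begin{IEEEproof}
Transfer the attack to the ideal instance as in the proof of Theorem~\ref{t:main}(b). On rounded pairs outside the finite instance, let the outputs be independent with the same marginals, choosing arbitrary marginals for new views. The success probability and the guessing probability each drop by at most $\eta$.

Fix $\xi$, and write the success probability on the ideal instance as $p-\Delta_\xi$. Let $F_i$ and $G_i$ be the output probabilities of the two devices, and use the notation \eqref{e:MRV}. We have
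\[
p-\Delta_\xi\le\E\sum_{i\le k}\min(F_i,G_i)=p-\frac k2\,\E|F_1-G_1|.
\]
The views are independent given $C$, so Jensen's inequality gives $\E|F_1-Y|\le2\Delta_\xi/k$ for $Y=\E[G_1\mid C]$. By the triangle inequality, $\E|F_1-\E[F_1\mid\mathcal G]|\le4\Delta_\xi/k$ for every $\sigma$-field $\mathcal G$ that determines $C$. Using symmetry, and exchanging $v_1$ and $v_i$ for the second line, we get
\begin{equation}
\begin{aligned}
\E\bigl|F_i-\E[F_i\mid C]\bigr|&\le4\Delta_\xi/k&&(i\le k),\\
\E\bigl|F_i-M(v_i)\bigr|&\le4\Delta_\xi/k&&(i>k).
\end{aligned}
\label{e:close}
\end{equation}
Put $Z=\sum_{i>k}M(v_i)$, so $\E[Z\mid C]=R$. Since $\sum_iF_i=1$, adding the $n$ bounds in \eqref{e:close} gives $\E|Z-R|\le4\Delta_\xi/p$.

Apply Lemma~\ref{l:miss} in $C^\perp$ to $\varphi=1-e^{-M}\le M-M^2/3$. As $R\le1$,
\[
\E[e^{-Z}\mid C]\ge e^{-R+V/3}-\eps_m\ge e^{-R}+V/9-\eps_m .
\]
On the other hand, $e^{-Z}-e^{-R}\le\max(R-Z,0)$, whose mean is $\frac12\E|Z-R|$. Thus $\E V\le18\Delta_\xi/p+9\eps_m$. Using \eqref{e:close} again,
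\begin{align*}
\E\sum_iF_i^2&=n\,\E\bigl(M(v_n)^2\bigr)+n\,\E\bigl[(F_n-M(v_n))^2\bigr]\\
&\le\frac{\E V}{\delta}+\frac{4\Delta_\xi}{p}\le\frac{22\Delta_\xi}{p\,\delta}+\frac{9\eps_m}{\delta}.
\end{align*}
Average over $\xi$, using $\E\Delta_\xi\le\Delta+\eta$. The guessing probability is at most $\E\max_iF_i\le(\E\sum_iF_i^2)^{1/2}$.
\end{IEEEproof}

The honest protocol has $\Delta\le\eta$. For fixed $\delta$, its bound tends to zero as $m\to\infty$ and $\eta\to0$.

\section{Coordinated Random Walk with Arbitrary Views}
\label{s:universal}

{\bf The problem.}
The protocol of Theorem~\ref{t:main} is designed for a known family of views. We now ask for one protocol that handles all views. Let $s_c(\delta)$ be the supremum of the numbers $s$ such that, for every finite $\Omega$, some classical protocol succeeds with probability at least $s$ on all pairs with $\tv(P,Q)\le\delta$. Define $s_q(\delta)$ in the same way for entangled protocols.

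{\bf The classical solution.}
The main theorem of \cite{BGH} states that the protocol of Section~\ref{s:main} is optimal, that is, $s_c(\delta)=\frac{1-\delta}{1+\delta}$ for $0<\delta<1$.

{\bf The quantum solution.}
Put
\[
\Lambda(p)=\Bigl(\frac{8}{3\pi}\Bigr)^4p\,\Bigl(1+\frac{4p}{25}\Bigr)^2 .
\]

\begin{theorem}
\label{t:univ}
For $0<\delta<1$,
\[
\Lambda(1-\delta)\le s_q(\delta)\le(1-\delta)\int_0^\infty\frac{e^{-t}\,dt}{1+\delta t}.
\]
In particular, $s_q(\delta)>s_c(\delta)$ for $5/6\le\delta<1$, and $s_q(\delta)\le1-2\delta+3\delta^2$ for all $\delta$.
\end{theorem}

The first consequence holds because $(2-p)(1+4p/25)^2$ decreases on $[0,1]$ and exceeds $1.93$ at $p=1/6$, while $(8/3\pi)^4>0.519$. The second follows from $1/(1+x)\le1-x+x^2$ for $x\ge0$.

The protocol fixes a dimension $D\ge2$. The robots share the points $(z_i,t_i)$ of the classical protocol, independent Gaussian vectors $g_i\sim N(0,I_D/D)$, and a maximally entangled state of dimension $D$. Each robot does the following.
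\begin{itemize}
\item It takes its first $D$ accepted indices and forms the matrix $G$ whose columns are the corresponding $g_i$.
\item It measures in the basis of columns of the orthogonal matrix $U=G(G^{\mathsf T}G)^{-1/2}$.
\item It outputs $z_i$ for the index $i$ of the observed column.
\end{itemize}
The observed column is uniform and independent of the shared randomness, so the move has exactly the required law. This measurement is the square-root measurement \cite{HW}. The constant $8/3\pi$ also appears in its analysis for random states \cite{Mon} and in the rounding method of \cite{BKS}.

\begin{IEEEproof}[Proof of the lower bound]
Let $p=1-\tv(P,Q)$, and let $K$ be the number of indices used by both robots. Among the $D$ indices of either robot, the number that the other also accepts is binomial with parameters $D$ and $p$. Both sets are initial segments of the jointly accepted indices, so $K$ is the minimum of the two binomials. Thus $\E|K/D-p|\le1/\sqrt D$.

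Condition on the accepted indices, with $K=k\ge1$. Permuting the columns of $G$ permutes those of $U$. We may therefore assume that the two matrices share $g_1,\dots,g_k$ and have independent remaining columns. Let $u,u'$ be the first columns of the two orthogonal matrices, and put $\bar u=\E[u\mid g_1,\dots,g_k]$. The success probability is at least
\begin{equation}
\frac kD\,\E\bigl(\ip u{u'}^2\bigr)\ge\frac kD\bigl(\E\ip u{u'}\bigr)^2=\frac kD\bigl(\E\|\bar u\|^2\bigr)^2 .
\label{e:ubar}
\end{equation}
We test $\bar u$ against $g_1$ and
\[
h=\sum_{c=2}^k\bigl(g_cg_c^{\mathsf T}-I_D/D\bigr)g_1 .
\]
Gaussian moments give $\E\|g_1\|^2=1$, $\E\ip{g_1}h=0$ and $\E\|h\|^2=(k-1)(D+1)/D^2$.

Let $a_j=\frac1D\E\operatorname{tr}(G^{\mathsf T}G)^{j/2}$. By the Marchenko--Pastur theorem \cite{MP}, the singular values of $G$ have limiting density $\sqrt{4-x^2}/\pi$ on $[0,2]$. Since $a_4$ is bounded, $a_1\to\frac{8}{3\pi}$ and $a_3\to\frac{64}{15\pi}$ as $D\to\infty$. By column symmetry, $\E\ip u{g_1}=a_1$ and $\E\ip uh=\frac{k-1}{D-1}\beta$, where
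\[
\beta=a_3-\E\bigl(\|g_1\|^2\ip u{g_1}\bigr)-\frac{D-1}{D}\,a_1 .
\]
As $\|g_1\|^2\to1$ in $L^2$, we get $\beta\to\frac{64}{15\pi}-\frac{16}{3\pi}=-\frac{16}{15\pi}$. Both test vectors depend only on $g_1,\dots,g_k$, so Bessel's inequality gives, uniformly in $k$,
\[
\E\|\bar u\|^2\ge\Bigl(\frac8{3\pi}\Bigr)^2+\frac kD\Bigl(\frac{16}{15\pi}\Bigr)^2-o(1).
\]
By \eqref{e:ubar}, the robots succeed with probability at least $\E\Lambda(K/D)-o(1)=\Lambda(p)-o(1)$. The error does not depend on $\Omega$, $P$ or $Q$, and $\Lambda$ is increasing.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the upper bound]
Let $s<s_q(\delta)$ and fix $p_0\in(1-\delta,1)$. For each $n$, take $\Omega=\{1,\dots,n^3\}$ and a protocol that guarantees success $s$. Choose $x\in\Omega^n$ uniformly, and let $I$ contain each of the $n$ indices independently with probability $p_0$. Obtain $x'$ by resampling the entries outside $I$. The views are the empirical distributions of $x$ and $x'$. With probability $1-o(1)$, they are at distance at most $\delta$ and all the sampled symbols are distinct. Fix a value of the shared randomness for which the moves lie in the supports and the success probability is at least $s-o(1)$.

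We may take the state to be pure, with reduced state $\rho$, and restrict the measurements to its support. In Schmidt bases, measurement operators $A$ and $B$ occur together with probability
\[
\ip{\rho^{1/4}A\rho^{1/4}}{\rho^{1/4}B^{\mathsf T}\rho^{1/4}},
\]
where the inner product is the trace inner product. Let $u_a(x)$ be $\rho^{1/4}A\rho^{1/4}$, with $A$ the operator of the move $x_a$, divided by the multiplicity of $x_a$ in $x$. Treat the second robot in the same way, using transposes. The matrices $u_a$ are positive semidefinite, so their inner products are nonnegative. They sum to the unit vector $\rho^{1/2}$, and permuting $x$ permutes them. For a general inclusion probability $p$, define
\[
\Phi(p)=\E\sum_{a\in I}\bigl\|\E[u_a\mid I,x_I]\bigr\|^2 .
\]
By Cauchy--Schwarz, one of the robots has $\Phi(p_0)\ge s-o(1)$. We continue with that robot.

Let $u_a=\sum_Ju_{a,J}$ be the Efron--Stein decomposition \cite[Sec.~8.3]{OD}. Its terms are orthogonal, and conditioning on $x_I$ keeps exactly those with $J\subseteq I$. The norms of these terms are $L^2$ norms over $x$. Put
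\[
f_j=\sum_{|J|=j}\sum_{a\in J}\|u_{a,J}\|^2,\qquad f(p)=\sum_jf_jp^j,
\]
and $b_J=\sum_{a\in J}u_{a,J}$. Then
\[
\sum_jf_j\le\sum_a\E\|u_a\|^2\le1,\qquad\sum_{|J|=j}\|b_J\|^2\le jf_j .
\]
The sum of the $u_a$ is constant. By symmetry, $u_{a,\emptyset}=\rho^{1/2}/n$ and $u_{a,J}=-b_J/(n-|J|)$ for $a\notin J\ne\emptyset$. Also $b_J=0$ if $|J|=n$. Expanding $\Phi$ gives
\[
f(p)\le\Phi(p)\le f(p)+\theta_n,\quad\theta_n=\frac1n+\max_{0<j<n}\frac{jp^j}{n-j}.
\]
For each $p<1$ we have $\theta_n\to0$.

Since the inner products are nonnegative,
\[
\Phi(p)\le\E\Bigl\|\sum_{a\in I}\E[u_a\mid I,x_I]\Bigr\|^2 .
\]
The component of this sum at $\emptyset$ is $\frac{|I|}{n}\rho^{1/2}$. Its component at $J\subseteq I$, with $0<|J|=j<n$, is $\frac{n-|I|}{n-j}b_J$. Given $J\subseteq I$, the last coefficient has second moment $(1-p)^2+\frac{p(1-p)}{n-j}$. Consequently
\[
f(p)\le p^2+(1-p)^2pf'(p)+\theta_n .
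\]

Pass to a subsequence of $n$ on which every $f_j$ converges. The polynomials and their derivatives converge on $(0,1)$. The limit $f$ satisfies the last inequality without $\theta_n$, and $1\ge f(p_0)\ge s$. Substituting $f(1-z)=(1-z)y(z)$ turns the inequality into $(1+z)y+z^2y'\le1$, or equivalently
\[
\bigl(ze^{-1/z}y\bigr)'\le e^{-1/z}/z .
\]
The function $y$ is bounded near $0$. Integrating from $0$ and substituting $1/w=1/z+t$ gives
\[
y(z)\le\frac{e^{1/z}}{z}\int_0^z\frac{e^{-1/w}}{w}\,dw=\int_0^\infty\frac{e^{-t}\,dt}{1+zt}.
\]
Finally, $s\le p_0\,y(1-p_0)$, and we let $p_0$ decrease to $1-\delta$.
\end{IEEEproof}

Thus the full gain of Theorem~\ref{t:main} needs a structured family of views. For arbitrary views and small $\delta$, the failure probability is $2\delta+O(\delta^2)$ with or without entanglement.

\section{Conclusions}

We found the exact range of the quantum gain for two robots that walk with private step distributions. Entanglement can be as useful as communication on instances where shared randomness achieves only its general guarantee. It can thereby double the expected length of the walk and the probability of one-step rendezvous, and both factors are optimal. It also certifies unpredictable moves and beats the optimal worst-case classical sampling bound.

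Our bounds for arbitrary views do not match. As $\delta\to1$, they place $s_q(\delta)/(1-\delta)$ between $0.519$ and $0.597$, against the classical $1/2$, and they do not decide whether $s_q(\delta)>s_c(\delta)$ for small $\delta$. We also leave open the largest gain for three or more robots, and security against an attacker who keeps a quantum memory until the views are known.

\end{document}
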